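# Nonlinear Fictitious Play Without Finite Crossing: A Sharp Convergence Criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** In nonlinear fictitious play (NL-FP), each player ranks actions by a possibly nonlinear functional of the payoff distribution generated by the opponent's past play. Liang, Mohammadi, and Zhang proved convergence when best responses change at finitely many points and, in $2\times n$ games, depend on a linear statistic. We determine how far the first hypothesis can be relaxed. In $2\times2$ games with continuous evaluations, continuous-time NL-FP needs no crossing condition once ties are broken by a fixed rule. Discrete-time NL-FP converges to a single equilibrium whenever the equilibrium set has zero length. This criterion is sharp: we construct games with concave risk measures and an equilibrium set of arbitrarily small length in which the discrete iterates never meet a tie and do not converge, although every continuous-time trajectory does. The positive results extend to $m\times n$ games in which each player responds to a scalar statistic. We also prove discrete-time convergence without a linear statistic in nondegenerate $2\times n$ games with a concave or convex advantage function.

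## 1 Introduction

In fictitious play (FP), players repeatedly best respond to the empirical frequencies of their opponents' actions [4]. For expected-payoff maximizers, beliefs approach equilibrium in zero-sum games [11] and in nondegenerate $2\times2$ and $2\times n$ games [8, 7, 3], but they can cycle in $3\times3$ games [13].

Liang, Mohammadi, and Zhang [6] replaced the expectation by a general evaluation functional $\rho$, such as a risk measure. Their main theorems give convergence to a $\rho$-Nash equilibrium ($\rho$-NE) in nondegenerate $2\times2$ and $2\times n$ games under two structural hypotheses. First, each best response changes at only finitely many points. Second, the two-action player reacts to the opponent through one linear statistic. They also exhibited a continuous-time cycle in a $2\times3$ game with conditional value-at-risk (CVaR), and proposed relaxing both hypotheses as future work. This leaves three questions:

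1. *Does NL-FP converge in every $2\times2$ game with continuous evaluations?*
2. *If not, what is the right replacement for finite crossing?*
3. *Can convergence in $2\times n$ games be guaranteed without a linear statistic?*

Our answers are listed below and in Table 1.

- In continuous time, the number of crossings is irrelevant. It suffices that each player either breaks ties by a fixed rule or is indifferent only on a null set (Theorem 3.1).
- In discrete time, it suffices that the product of the two indifference sets has zero length (Theorem 4.1). Both theorems allow any numbers of actions, provided each player responds to a scalar statistic.
- The zero-length condition cannot be weakened to any positive bound on the length (Theorem 5.1). Thus the answer to the first question is negative in discrete time, whatever the tie-breaking rule.
- A concave or convex advantage can replace the linear statistic (Theorem 6.2). This covers a CVaR or mean–variance player who chooses between a sure payoff and a risky one.

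| Game | Conditions | Continuous | Discrete | Reference |
|---|---|---|---|---|
| $2\times n$ | Finite crossing, linear statistic, nondegeneracy | ✓ (selected solutions) | ✓ | [6] |
| $2\times2$ | Continuity, fixed tie-breaking | ✓ | ✗ | Thms. 3.1, 5.1 |
| $m\times n$ | Scalar statistics, null indifference sets | ✓ | ✗ | Thms. 3.1, 5.1 |
| $m\times n$ | The same, with a product of zero length | ✓ | ✓ | Thms. 3.1, 4.1 |
| $2\times n$ | Concave or convex advantage (Assumption 6.1) | — | ✓ | Thm. 6.2 |

*Table 1. ✓: convergence to the equilibrium set; ✗: convergence can fail; —: not treated. In the $m\times n$ rows, ✓ concerns the statistics, and Proposition 2.2 transfers it to the beliefs.*

**Organization.** Section 2 sets up the model. Sections 3 and 4 treat continuous and discrete time, Section 5 gives the counterexample, and Section 6 removes the linear statistic. Section 7 concludes. Related work is discussed in Appendix A, and Appendices B–E contain the full proofs.

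## 2 Preliminaries

**Notation.** We write $[n]=\{1,\dots,n\}$, $\Delta_n$ for the probability simplex, and $\mathbf e_j$ for its vertices. Distances are taken in the maximum norm. Lebesgue measure is $|\cdot|$, and *length* means one-dimensional Hausdorff measure $\mathcal H^1$.

### 2.1 Games and nonlinear fictitious play

We use the model of [6]. The players have action sets $[m]$ and $[n]$. Against a mixed strategy $\pi^{-i}$, each pure action of player $i$ yields a payoff distribution, which the player evaluates by a functional $\rho^i$. The maximizing actions form the set $\mathrm{BR}^i(\pi^{-i})$. A *$\rho$-NE* is a profile with $\operatorname{supp}\pi^i\subseteq\mathrm{BR}^i(\pi^{-i})$ for both players, and $\mathcal E_\rho$ is the set of these profiles. If player $i$ has two actions, labeled $1$ and $0$, the *advantage* $d^i$ is the value of action $1$ minus that of action $0$.

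Discrete-time NL-FP is the recursion
$$\pi^i_{k+1}=\pi^i_k+\gamma_{k+1}(\mathbf e_{a^i_k}-\pi^i_k),\qquad a^i_k\in\mathrm{BR}^i(\pi_k^{-i}),\qquad \gamma_{k+1}=\frac1{k+2}.$$
A continuous-time trajectory is a Lipschitz curve such that $\dot\pi^i_t+\pi^i_t$ is, for almost every $t$, a mixed strategy supported on $\mathrm{BR}^i(\pi_t^{-i})$.

### 2.2 Scalar statistics

**Assumption 2.1.** There are vectors $\beta\in[0,1]^m$ and $\alpha\in[0,1]^n$, each with smallest entry $0$ and largest entry $1$, and correspondences $R^1:[0,1]\rightrightarrows[m]$ and $R^2:[0,1]\rightrightarrows[n]$ with nonempty values and closed graphs, such that
$$R^1(\alpha^\top\pi^2)\subseteq \mathrm{BR}^1(\pi^2),\qquad R^2(\beta^\top\pi^1)\subseteq \mathrm{BR}^2(\pi^1)$$
for all profiles. The players choose their responses from these sets.

Every $2\times2$ game with continuous advantages satisfies this with $R^i=\mathrm{BR}^i$. So do the finite-crossing games of [6], after rescaling $\alpha$. A fixed tie-breaking rule can be encoded by letting $R^i$ be the closure of its graph. For larger games with continuous evaluations, the assumption holds, for instance, if each payoff depends on the opponent's action only through which of two classes it belongs to.

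Put $z=(p,q)=(\beta^\top\pi^1,\alpha^\top\pi^2)$ and define
$$X(q)=\operatorname{co}\{\beta_i:i\in R^1(q)\},\qquad Y(p)=\operatorname{co}\{\alpha_j:j\in R^2(p)\}.$$
The two dynamics become
$$\dot z_t=c_t-z_t,\qquad z_{k+1}=z_k+\gamma_{k+1}(c_k-z_k),\qquad c=(c^1,c^2)\in X(q)\times Y(p).$$
Their rest points form the set $E=\{(p,q):p\in X(q),\ q\in Y(p)\}$. In a $2\times2$ game, $z$ is the profile itself and $E\subseteq\mathcal E_\rho$.

The *indifference set* $Z^i$ consists of the points where $R^i$ has at least two elements. Since the graphs are closed and there are finitely many actions,
$$R^i(s')\subseteq R^i(s)\quad\text{for all }s'\text{ sufficiently close to }s.\tag{1}$$
Hence $Z^i$ is compact and $R^i$ is locally constant off $Z^i$.

### 2.3 From statistics to strategies

An action is *active* if it belongs to some value of $R^i$. The game is *nondegenerate* if $\beta_i\notin Z^2$ and $\alpha_j\notin Z^1$ for all active $i$ and $j$.

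**Proposition 2.2.** *Let the game be nondegenerate with $|Z^1|=|Z^2|=0$. If $\operatorname{dist}(z,E)\to0$ along either dynamics, then $z$ converges to a point and $\operatorname{dist}(\pi,\mathcal E_\rho)\to0$. If moreover no value of $R^1$ or $R^2$ has more than two elements, then $\pi$ converges to a single $\rho$-NE.*

The proof is in Appendix B.

## 3 Continuous-time NL-FP Needs No Crossing Condition

Player 1 *breaks ties by a fixed rule* if $c^1_t=x(q_t)$ for almost every $t$, where $x$ is a Borel selection of $X$. The definition for player 2 is symmetric.

**Theorem 3.1 (Continuous-time convergence).** *Under Assumption 2.1, suppose that each player $i$ either has $|Z^i|=0$ or breaks ties by a fixed rule. Then every continuous-time trajectory satisfies $\operatorname{dist}(z_t,E)\to0$.*

No convention at equilibria is imposed. Some hypothesis on ties is needed even for expected payoffs (compare [9]). If $d^1\equiv0$ and $d^2(p)=2p-1$, the row player can alternate between long blocks of the two actions, and the beliefs return infinitely often to a small neighborhood of $(3/4,1/2)$.

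*Proof sketch.* For Borel selections $x$ and $y$, the field $F=(x(q)-p,\,y(p)-q)$ has divergence $-2$. A limit point outside $E$ produces simple closed curves that follow the trajectory except along a short closing segment and enclose an area bounded below. The flux of $F$ across these curves is arbitrarily small, which contradicts Green's formula. Appendix B gives the details.

## 4 Discrete-time NL-FP Converges Under a Zero-Length Condition

**Theorem 4.1 (Discrete-time convergence).** *Under Assumption 2.1, suppose that*
$$\mathcal H^1(Z^2\times Z^1)=0.$$
*Then, for every initial belief and arbitrary tie-breaking, $\operatorname{dist}(z_k,E)\to0$.*

The condition holds if one indifference set is countable and the other is null. In particular, tangential zeros, accumulating crossings, and ties among many actions are allowed. Together with Proposition 2.2, Theorems 3.1 and 4.1 recover the finite-crossing convergence theorems of [6, Sections 4–6].

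**Corollary 4.2.** *In a $2\times2$ game with continuous advantages and $\mathcal H^1(\mathcal E_\rho)=0$, every discrete-time NL-FP sequence converges to a single $\rho$-NE.*

*Proof.* We have $Z^2\times Z^1\subseteq\mathcal E_\rho$, so Theorem 4.1 applies. The limit set is connected because the increments vanish, and a connected set of zero length is a point. ∎

*Proof sketch of Theorem 4.1.* Discrete steps are tangent to $F$ except near the indifference lines. The difficulty is that a loop may cross these lines an unbounded number of times. We remove a neighborhood of $Z^2\times Z^1$ with small perimeter. Crossings of a line by a simple closed curve alternate in direction, so outside this neighborhood their number is bounded. The remaining flux then tends to zero. The full proof is in Appendix C.

## 5 The Zero-Length Condition Is Sharp

A *concave risk measure* is a law-invariant functional that is normalized, monotone, translation invariant, and concave in the random payoff.

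**Theorem 5.1 (Nonconvergence without ties).** *Let $\delta>0$ and let $p_0,q_0\in(0,1)$ be irrational. There is a $2\times2$ game in which both players use concave risk measures, continuous in the probabilities, with the following properties.*

1. *$|Z^1|=|Z^2|=0$, $\mathcal E_\rho=Z^2\times Z^1$, and $\mathcal H^1(\mathcal E_\rho)\le\delta$.*
2. *Every continuous-time trajectory converges to a single $\rho$-NE.*
3. *Along the discrete-time sequence from $(p_0,q_0)$, both best responses are unique at every iteration, and $\operatorname{dist}(z_k,\mathcal E_\rho)\not\to0$.*

*Proof sketch.* In matching pennies, a turn of the inward spiral can be closed by a short horizontal segment, provided the players may act freely near that segment. We replace the segment by a sawtooth of true trajectories and many short vertical segments. These are in turn replaced by horizontal ones, and so on. The total length of the segments stays bounded, while the region of free choice shrinks to a product of null sets. The iterates make one turn at each scale, and their choices are then made strict best responses by changing the advantages on tiny intervals. Appendix D carries out the construction.

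## 6 Convergence in $2\times n$ Games Without a Linear Statistic

In this section, $p$ is the frequency of row action $1$, $\mathbf q\in\Delta_n$ is the full column frequency vector, and $d=d^1$. Assumption 2.1 is not imposed.

**Assumption 6.1.**

(a) There are points $0=r_0<r_1<\dots<r_{K+1}=1$ and columns $j_1,\dots,j_{K+1}$ such that $j_i$ is the unique best response on $(r_{i-1},r_i)$. The best responses at $0$ and $1$ are uniquely $j_1$ and $j_{K+1}$. For $i\in[K]$, those at $r_i$ are exactly the two distinct columns $j_i$ and $j_{i+1}$.

(b) The advantage $d$ is continuous, and is concave or convex on $\Delta_n$.

(c) Let $\mathcal M$ consist of the points $\mathbf e_{j_i}$, $i\in[K+1]$, and $\mathbf m_i=r_i\mathbf e_{j_i}+(1-r_i)\mathbf e_{j_{i+1}}$, $i\in[K]$. Then $d$ has no zero in $\mathcal M$, and has finitely many zeros on each line through a point of $\mathcal M$.

Part (a) is the column hypothesis of [6]. Part (b) replaces their linear statistic, and (c) is a nondegeneracy condition.

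**Theorem 6.2 (Convergence without a linear statistic).** *Under Assumption 6.1, every discrete-time NL-FP sequence converges to a single $\rho$-NE, under arbitrary pure tie-breaking.*

*Proof sketch.* If $p$ falls from a peak and then climbs back to the same level, the belief $\mathbf q$ at the bottom is an explicit average of beliefs at which $d\ge0$. For concave $d$, Jensen's inequality makes $d$ positive at the bottom, where it must vanish. A combinatorial argument shows that a nonconvergent sequence would produce such an excursion in the limit. See Appendix E.

**Corollary 6.3.** *Suppose Assumption 6.1(a) holds. Let the row player choose between a sure payoff $v$ and a payoff vector $\mathbf u\in\mathbb R^n$, using CVaR or mean–variance. For all but finitely many $v$, every discrete-time NL-FP sequence converges to a single $\rho$-NE.*

*Proof.* Here $d(\mathbf q)=v-\rho(\mathbf u,\mathbf q)$. CVaR at level $\lambda$ is the maximum of the finitely many affine functions $\mathbf q\mapsto u_i-\lambda^{-1}\sum_jq_j(u_i-u_j)_+$ [12]. So (b) holds, and (c) holds unless one of these functions equals $v$ at a point of $\mathcal M$. Mean–variance is a convex quadratic function of $\mathbf q$. So (b) holds, and (c) holds unless this function equals $v$ at a point of $\mathcal M$. ∎

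For example, take $\mathbf u=(9,0,-3)$, $\lambda=1/5$, and $-3<v<0$. The zero set of $d$ consists of two nonparallel segments, so no linear statistic determines the best response. The risky action and the CVaR level are those of the cycling example in [6], in which the other action is also risky.

## 7 Concluding Remarks

Finite crossing is unnecessary in continuous time. In discrete time it can be replaced by a zero-length condition, and by no positive bound on the length. The discrete and continuous dynamics can therefore have different limits even when no tie occurs.

Several questions remain. The game in Theorem 5.1 is built for one prescribed initial belief, and we do not know whether nonconvergence can occur for a set of initial beliefs of positive measure. We also do not classify individual games whose equilibrium set has positive length. Finally, Theorem 6.2 is proved only in discrete time.

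## Appendix A. Related Work

**Planar arguments for fictitious play.** Metrick and Polak [7] analyzed $2\times2$ games geometrically, and Berger [3] projected $2\times n$ games to the plane. Benaïm and Hirsch [1] used area contraction for stochastic FP in $2\times2$ games, where the mean field is smooth. The closest work is [6], which applies this Bendixson-type argument to NL-FP on a finite grid. We take from it the use of Green's formula and the decomposition of a closed path into simple cycles. Our flux estimate replaces its analysis of return maps, basins, and saddles. In exchange, we obtain no description of the basins.

**Nonconvergence.** The $2\times2$ example of Monderer and Sela [9] relies on ties, whereas Theorem 5.1 involves none. Our construction is in the spirit of Whitney's arc of critical points [14]. Ríos-Zertuche [10] used such an arc, together with local modifications around the iterates, to build nonconvergent subgradient sequences. Here the field must keep the product form of a best-response field, and the exceptional set must have small length.

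**Limits of discrete processes.** Passing to limits of time shifts, as in Appendix E, is standard [2]. The points $\mathbf m_i$ reflect the persistent miscoordination of discrete FP observed by Fudenberg and Kreps [5].

## Appendix B. Proofs for Sections 2 and 3

### B.1 Proof of Proposition 2.2

Let $(p,q)\in E$. If $q\notin Z^1$, then $p$ is some $\beta_i$. If $q\in Z^1$, then $p\in Z^2$, since otherwise $q=\alpha_j$ for an active $j$. The same holds with the players exchanged. Thus $E$ lies in a product of two null sets and is totally disconnected. The limit set of $z$ is connected, so $z\to(p^*,q^*)\in E$.

By (1), eventually only actions in $R^1(q^*)$ and $R^2(p^*)$ are played. Every limit point of $\pi$ is supported on these actions and has statistics $(p^*,q^*)$, so it is a $\rho$-NE.

Suppose $R^2(p^*)=\{j,j'\}$ with $j\ne j'$. If $\alpha_j=\alpha_{j'}$, then $q^*=\alpha_j\notin Z^1$. Hence $p^*=\beta_i\notin Z^2$ for an active $i$, a contradiction. So $\alpha_j\ne\alpha_{j'}$, and $q^*$ determines the limit of $\pi^2$. The argument for $\pi^1$ is the same. ∎

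### B.2 Flux and simple loops

Let $x$ and $y$ be Borel selections of $X$ and $Y$, extended by constants outside $[0,1]$. Put $F=(x(q)-p,\ y(p)-q)$. For a Lipschitz curve or a finite union of segments $\Gamma$, define
$$\Phi(\Gamma)=\int_\Gamma|F_1\,dq-F_2\,dp|.$$
The forms $x(q)\,dq$ and $y(p)\,dp$ have Lipschitz primitives, so they integrate to zero around closed polygons. Also $\oint_{\partial D}(p\,dq-q\,dp)=2|D|$. Therefore every bounded polygonal region $D$ satisfies
$$2|D|\le\Phi(\partial D).\tag{2}$$

An *$\varepsilon$-path* is a polygonal path in $[0,1]^2$ with finitely many steps $z_{k+1}=z_k+h_k(c_k-z_k)$. We require $0<h_k\le\varepsilon$ and $\sum_k h_k\ge1$, and that $c_k$ lie in the convex hull of the sets $X(q)\times Y(p)$ with $\|(p,q)-z_k\|\le\varepsilon$. Its *closing segment* runs from its last point to its first.

We use the following elementary fact. Along a line that avoids the vertices of an oriented simple closed polygon, successive crossings have opposite directions.

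**Lemma B.1 (Loop extraction).** *For each $w\in[0,1]^2\setminus E$ there are $\Lambda,\varepsilon_0>0$ with the following property. If $\varepsilon\le\varepsilon_0$ and an $\varepsilon$-path starts and ends within $\varepsilon$ of $w$, then some oriented simple closed polygon $C$ encloses area at least $\Lambda$ and consists of forward pieces of the steps and of the closing segment.*

*Proof.* After a reflection or an exchange of coordinates, we may assume $\min X(w_2)-w_1=2\kappa>0$. By (1), choose $\sigma\in(0,\kappa/2)$ such that $X(q)\subseteq X(w_2)$ whenever $|q-w_2|\le3\sigma$. Put $r=\kappa\sigma/4$ and $\varepsilon_0=r/4$, and let $B$ be the closed square of radius $\sigma$ about $w$.

Every step meeting $B$ has $c_k^1-p_k\ge\kappa$. It therefore moves right, with slope at most $1/\kappa$ in absolute value. A chain of forward pieces of steps that starts within $\varepsilon$ of $w$ thus stays within $\varepsilon+(r+\varepsilon)/\kappa<\sigma/2$ of height $w_2$ until it reaches $p=w_1+r$. The given path does reach this line, because $\sum h_k\ge1$.

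Close the path, and subdivide it at all intersections and at the ends of overlaps. This gives a closed walk in a finite plane graph. Cancel pairs of opposite traversals of the same edge. In-degrees still equal out-degrees, so every remaining edge lies on a simple directed cycle, which is a simple closed polygon.

Take an edge on which the path first reaches $p=w_1+r/2$. It is never traversed backward, so it lies on such a polygon $C$. Following $C$ forward from there, we cross every segment
$$\{s\}\times[w_2-\sigma,w_2+\sigma],\qquad w_1+r/2<s<w_1+r,$$
within $\sigma/2$ of its midpoint. The closing segment misses these segments, so all their crossings by $C$ are rightward. By alternation, all but finitely many of them are crossed exactly once. One of the two resulting parts, of length at least $\sigma/2$, lies inside $C$. Hence $\Lambda=r\sigma/4$ works. ∎

### B.3 Proof of Theorem 3.1

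For a player with a fixed rule, use that rule in the definition of $F$. Otherwise use any Borel selection. A Lipschitz function has derivative zero almost everywhere on the preimage of a null set. So in either case
$$(x(q_t)-c_t^1)\,\dot q_t=0=(y(p_t)-c^2_t)\,\dot p_t\quad\text{for almost every }t.$$
Thus $\Phi(\Gamma)=0$ for every finite piece $\Gamma$ of the trajectory.

Suppose $w\notin E$ is a limit point, and fix $\varepsilon\le\varepsilon_0$. Choose a piece $\Gamma$ of duration at least $2$ that starts and ends within $\varepsilon$ of $w$. Let $\Gamma_h$ be its polygonal interpolation with time mesh $h$. We have $z_{t+h}=z_t+(1-e^{-h})(\bar c-z_t)$, where $\bar c$ is an average of $c$ over $[t,t+h]$. So $\Gamma_h$ is an $\varepsilon$-path for small $h$.

We claim that $\Phi(\Gamma_h)\to\Phi(\Gamma)$ as $h\to0$. For continuous $x$ and $y$ this holds because the interpolations converge uniformly and their derivatives converge in $L^1$. In general, let $N(s)$ count the times at which $q=s$ on $\Gamma$. This function is integrable and dominates the corresponding count for $\Gamma_h$ almost everywhere. By the area formula, replacing $x$ by $\tilde x$ changes $\Phi(\Gamma)$ and each $\Phi(\Gamma_h)$ by at most $\int|x-\tilde x|N\,ds$. This is arbitrarily small for a suitable continuous $\tilde x$. The same applies to $y$, which proves the claim.

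The closing segment contributes at most $4\varepsilon$ to $\Phi$. Lemma B.1 and (2) now give $2\Lambda\le\Phi(\Gamma_h)+4\varepsilon$. Letting $h\to0$ and then $\varepsilon\to0$ yields a contradiction. ∎

## Appendix C. Proofs for Section 4

We prove Theorem 4.1. If $Z^1$ is empty, then $X$ is constant and $p_k$ converges to some $p^*$. By (1), $q_k$ then approaches $Y(p^*)$, as required. The case $Z^2=\varnothing$ is symmetric. So assume both sets are nonempty, in which case both are null.

Fix Borel selections $x$ and $y$. Suppose $w\notin E$ is a limit point, take $\Lambda$ from Lemma B.1, and fix $\eta>0$.

**Step 1: a cover with small flux.** Define compact subsets of the square by
$$N_1=\{(p,q):q\in Z^1\cap Y(p)\},\qquad N_2=\{(p,q):p\in Z^2\cap X(q)\}.$$
We cover $N_1\cup N_2$ by open axis-parallel rectangles $U_1,\dots,U_L$ with
$$\sum_l\Phi(\partial U_l)\le\eta.\tag{3}$$
Since $Z^2\times Z^1$ is compact and has zero length, it can be covered by finitely many open squares of arbitrarily small total perimeter.

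At a point of $N_1$ outside these squares we have $p\notin Z^2$. So $q=\alpha_j$ for some $j$, and $y\equiv\alpha_j$ on an open interval $I$ containing $p$. By compactness, finitely many such segments $I\times\{\alpha_j\}$ cover the rest of $N_1$. Thicken each to $I\times(\alpha_j-\kappa,\alpha_j+\kappa)$. Its vertical sides have length $2\kappa$, and $|F_2|=\kappa$ on its horizontal sides. Its boundary flux is therefore $O(\kappa)$. Treating $N_2$ symmetrically and taking $\kappa$ small gives (3). Let $U=\bigcup_lU_l$.

**Step 2: crossings outside $U$ have a fixed direction.** Let $Z^i_\varepsilon$ be the closed $\varepsilon$-neighborhood of $Z^i$ in $[0,1]$. By (1), the disjoint sets
$$O_+=\{(p,q):q<\min Y(p)\},\qquad O_-=\{(p,q):q>\max Y(p)\}$$
are open in the square. A step starting in $O_+$ moves up, and one starting in $O_-$ moves down.

The compact sets $T_\varepsilon=([0,1]\times Z^1_\varepsilon)\setminus U$ decrease, as $\varepsilon\downarrow0$, to a subset of $O_+\cup O_-$. Hence $T_{\varepsilon_1}\subseteq O_+\cup O_-$ for some $\varepsilon_1>0$. The sets $T_{\varepsilon_1}\cap O_\pm$ are compact, so every sufficiently short step that meets one of them starts in the corresponding $O_\pm$.

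For $q\in Z^1_{\varepsilon_1}$, the set $([0,1]\times\{q\})\setminus U$ has at most $L+1$ components, and each lies in $O_+$ or in $O_-$. All sufficiently short steps therefore cross a given component in the same direction. The same holds for vertical lines near $Z^2$.

**Step 3: the flux across a simple loop.** For any small $\varepsilon$, some late piece of the sequence is an $\varepsilon$-path that starts and ends within $\varepsilon$ of $w$. Let $C$ be the polygon from Lemma B.1 and let $D$ be its interior.

At a point $z$ of the $k$-th step, $c_k-z$ is parallel to that step. So along the step,
$$F_1\,dq-F_2\,dp=(x(q)-c_k^1)\,dq-(y(p)-c_k^2)\,dp.$$
Both coefficients are at most $1$ in absolute value. The first vanishes unless $q\in Z^1_\varepsilon$, and the second vanishes unless $p\in Z^2_\varepsilon$.

Take $q\in Z^1_\varepsilon$ that is not the height of a vertex of $C$. By alternation and Step 2, each component of $([0,1]\times\{q\})\setminus U$ is crossed at most once by the steps in $C$. The one possible exception is the component met by the closing segment, which they cross at most twice. Thus there are at most $L+2$ such crossings on the line. The same count holds for vertical lines, so
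$$\Phi(C\setminus U)\le(L+2)\bigl(|Z^1_\varepsilon|+|Z^2_\varepsilon|\bigr)+4\varepsilon.$$

**Step 4: conclusion.** Apply (2) to $D\setminus\overline U$ and to each $U_l$. With (3), this gives
$$2\Lambda\le2|D|\le(L+2)\bigl(|Z^1_\varepsilon|+|Z^2_\varepsilon|\bigr)+4\varepsilon+2\eta.$$
The sets $Z^i$ are compact and null, and $L$ does not depend on $\varepsilon$. Letting $\varepsilon\to0$ gives $\Lambda\le\eta$, which is false for small $\eta$. ∎

## Appendix D. Proofs for Section 5

### D.1 Arcs and circuits

A *rule* is a pair of functions $x,y:[0,1]\to\{0,1\}$, each locally constant outside a finite set of rational jump points in $(0,1)$. An *arc* is a solution of $\dot z=(x(q),y(p))-z$ on a nondegenerate compact time interval. We require it to lie in the open square, to have rational endpoints, and to avoid the intersections of horizontal and vertical jump lines. An arc is polygonal. It crosses the jump lines transversally and at rational points.

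**Lemma D.1 (Stability).** *Let $P^*,Q^*\subset(0,1)$ be finite sets containing the jumps of $y$ and $x$, and let the arc $z:[0,T]\to(0,1)^2$ avoid $P^*\times Q^*$. Suppose $\dot z^\nu=c^\nu-z^\nu$ with $c^\nu\in[0,1]^2$ and $z^\nu_0\to z_0$. Suppose the first coordinate of $c^\nu$ equals $x(q^\nu)$ unless $\operatorname{dist}(q^\nu,Q^*)\le\varepsilon_\nu$, and the second equals $y(p^\nu)$ unless $\operatorname{dist}(p^\nu,P^*)\le\varepsilon_\nu$, where $\varepsilon_\nu\to0$. Then $z^\nu\to z$ uniformly on $[0,T]$.*

*Proof.* The curves are equi-Lipschitz. Every subsequential limit solves the inclusion in which $x$ may take any value in $[0,1]$ on $Q^*$, and $y$ may do so on $P^*$. Near a point of $z$ on a line $p\in P^*$, the function $x(q)$ is constant and $\dot p=x(q)-p\neq0$. So the line is crossed instantly, and likewise for horizontal lines. Hence $z$ is the only solution of the inclusion from $z_0$ on $[0,T]$. ∎

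The lemma applies to late discrete iterates that follow the rule. Indeed, solving $\dot z=c_k-z$ on $[\log(k+1),\log(k+2)]$ interpolates them exactly.

A *horizontal circuit* consists of a rule $(x,y)$, a finite union $I\subset(0,1)$ of disjoint nondegenerate closed intervals, a finite set $Q\subset(0,1)$ of rationals, a corner $(a,b)\in\{0,1\}^2$, and a closed curve $\Gamma$. These must satisfy three conditions.

- **(C1)** $y=b$ near $I$, and $x=a$ near $Q$.
- **(C2)** $\Gamma$ alternates between finitely many arcs and *slides*, with at least one of each. A slide is a nondegenerate segment in $\operatorname{int}I\times Q$, traversed toward $p=a$.
- **(C3)** Some arc meets $\{p<1/2\}$, and the set $I\times Q$ lies in $\{p>1/2\}$.

Its *weight* is $|I|\sum_{q\in Q}|b-q|$. A *vertical circuit* is defined by exchanging the players in (C1) and (C2). Its slides lie in $P\times\operatorname{int}J$, with $P$ finite, and move toward $q=b$. Its weight is $|J|\sum_{p\in P}|a-p|$. Condition (C3) is unchanged, with $P\times J$ in place of $I\times Q$.

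**Lemma D.2 (Refinement).** *Consider a horizontal circuit of weight less than $\omega$. Let $\eta>0$, let $A\subset(0,1)$ be a finite set of irrationals, and let $\tau:A\to\{0,1\}$. There is a vertical circuit with data $(x,y'),P,J,\Gamma'$ and weight less than $\omega$ such that:*

- *(a) $P\subset\operatorname{int}I$, $Q\subset\operatorname{int}J$, and $J$ lies within $\eta$ of $Q$;*
- *(b) each component of $I\times J$ that contains a slide of $\Gamma$ contains a slide of $\Gamma'$;*
- *(c) $y'=\tau$ on $A$, and $y'=y$ outside the union of $I$ and the $\eta$-neighborhood of $\{p\in A:y(p)\ne\tau(p)\}$.*

*The same statement holds with the players exchanged.*

*Proof.* Fix a small rational $h>0$. Let $J$ be the union, over $q\in Q$, of the closed intervals with endpoints $q-h^2(b-q)$ and $q+(h+h^2)(b-q)$. Then $x=a$ near $J$. Put
$$P=\{p\in\operatorname{int}I:\ |a-p|\in\theta(1-h)^{\mathbb Z}\}.$$
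Choose the rational $\theta>0$ so that $P$ contains no abscissa of an endpoint of a slide, and none of a point where an arc meets a jump line of $x$. Only finitely many abscissae have to be avoided.

The gap from $p\in P$ to the next grid point toward $a$ is $h|a-p|$. Hence, as $h\to0$,
$$h\sum_{p\in P}|a-p|\to|I|,\qquad \frac{|J|}{h}\to\sum_{q\in Q}|b-q|.$$
So $|J|\sum_{p\in P}|a-p|<\omega$ and (a) holds for small $h$.

Consider a slide from $(p_1,q)$ to $(p_2,q)$, and let $p'$ be the first point of $P$ beyond $p_2$. From $(p_1,q)$, follow the field toward $(a,b)$ until the next abscissa in $P$, and then slide vertically back to height $q$. Repeat until the abscissa $p'$ is reached. There, slide back only as far as the old arc issuing from $(p_2,q)$, and delete the initial piece of that arc. This last slide is nondegenerate because the last tooth left height $q$ before $p_2$.

Each tooth changes the height by at most $h|b-q|$. So the new slides lie in $P\times\operatorname{int}J$, and they move toward $q=1-b$. Append the first tooth to the preceding arc. Doing this for every old slide gives a closed curve that satisfies (b) and (C3).

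Let $Q^*$ be the jump set of $x$, and let $P^*$ be the union of $P$, $A$, and the jump set of $y$. The arcs of the new curve avoid $P^*\times Q^*$. For $P$ this follows from the choice of $\theta$, and for $A$ from irrationality.

Define $y'$ by reversing $y$ on tiny disjoint intervals with rational endpoints, placed around the points of $P$ and around the points of $A$ where $y\ne\tau$. This gives (c), and $y'=1-b$ near $P$.

Each arc ends on a line $p\in P$, which it meets transversally. Extend it slightly and apply Lemma D.1 to solutions for the rule $(x,y')$, convexified at the jumps, from the same starting point. If the reversed intervals are small enough, these solutions stay close to the old arc and avoid all intersections of jump lines. They therefore give an arc for $(x,y')$ that ends on the same vertical line, close to the old endpoint. Start the next slide from this new endpoint. The directions of the slides, (b), and (C3) persist. The result is a vertical circuit with corner $(a,1-b)$. ∎

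### D.2 Realization by risk measures

**Lemma D.3.** *Let $Z\subset(0,1)$ be compact. Let $x:[0,1]\setminus Z\to\{0,1\}$ be locally constant, with $x(0)=0$ and $x(1)=1$. There are two payoff vectors and a concave risk measure, continuous in the probabilities, whose advantage vanishes on $Z$ and has the sign of $2x-1$ elsewhere.*

*Proof.* Choose $\eta>0$ with $Z\subset(2\eta,1-2\eta)$. Choose a smooth function $\phi$ on $[0,1]$ with $|\phi''|\le1$ that vanishes on $[0,\eta]\cup Z\cup\{1\}$ and has the sign of $2x-1$ elsewhere. Put
$$M=1+(2\eta)^{-2},\qquad \psi(q)=\frac{(q-1+\eta)_+}{\eta},\qquad g(q)=\frac{q^2+\phi(q)+(M-1)\psi(q)}{M}.$$
Both $g$ and $g_0(q)=q^2$ are convex and nondecreasing, and fix $0$ and $1$. Their distortion functionals $\rho_g$ and $\rho_{g_0}$ are therefore coherent risk measures. For a payoff equal to $u$ with probability $q$ and to $v\le u$ otherwise, $\rho_g=v+(u-v)g(q)$, and similarly for $g_0$.

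The functional $\rho=\min\{\rho_g+1,\rho_{g_0}\}$ is a concave risk measure, continuous in the probabilities. The advantage of the payoff vector $(M,0)$ over $(2,1)$ is
$$\min\{Mg(q)+1,\,Mq^2\}-(1+q^2)=\min\bigl\{\phi(q)+(M-1)\psi(q),\ (q/2\eta)^2-1\bigr\}.$$
This is negative on $[0,2\eta]$, has the sign of $\phi$ on $(2\eta,1-\eta]$, and is positive on $(1-\eta,1]$. ∎

### D.3 Proof of Theorem 5.1

Put $\omega=\delta/4$. For any sequence of actions $c_k\in\{0,1\}^2$, the belief $p_k$ equals $(p_0+i)/(k+1)$ for an integer $i$. These numbers are irrational and pairwise distinct, and the same holds for the $q_k$. We construct the actions first and the game afterward.

**Step 1: the initial circuit.** Let $x_0=\mathbf 1\{q>1/2\}$ and $y_0=\mathbf 1\{p<1/2\}$. Trajectories turn clockwise about $(1/2,1/2)$, and a quarter turn changes the offset $r$ along the axes to $r/(1+2r)$.

Fix a positive rational $r<\min\{\omega/2,1/8\}$. The trajectory through $(1/2+r,1/2)$ returns to $(1/2+r/(1+8r),1/2)$. For a rational $q^*$ slightly above $1/2$, it crosses the line $q=q^*$ just before each of these points. The second crossing is to the left of the first, and a rightward slide joins it to the first. This is a horizontal circuit with corner $(1,0)$, weight less than $\omega$, and
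$$I_0=[1/2+r/2,\ 1/2+2r],\qquad Q_0=\{q^*\}.$$
Set $J_0=[1/4,3/4]$, $I_{-1}=J_{-1}=[0,1]$, and $k_0=0$.

**Step 2: steering.** To *steer* toward $(u,v)\in(0,1)^2$ is to play $c_k=(\mathbf 1\{p_k<u\},\mathbf 1\{q_k<v\})$. Each coordinate then converges to its target and overshoots it by at most one step size.

Call the process *parked* in an open rectangle if steering toward some point keeps it there forever. A parked process can wait until the step size is as small as desired. It can then come arbitrarily close to any other point of the rectangle without leaving it.

**Step 3: one turn at each scale.** We construct horizontal circuits $((x_\ell,y_\ell),I_\ell,Q_\ell,\Gamma_\ell)$ of weight less than $\omega$, sets $J_\ell$ with $Q_\ell\subset\operatorname{int}J_\ell$, and increasing times $k_\ell$. Write $B_\ell=I_\ell\times J_\ell$. We maintain three properties:

- (i) $B_\ell\subset\operatorname{int}B_{\ell-1}$.
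- (ii) For all $k<k_\ell$, we have $c_k=(x_\ell(q_k),y_\ell(p_k))$, $p_k\notin I_\ell$, and $q_k\notin J_\ell$.
- (iii) At time $k_\ell$, the process is parked in the interior of a component of $B_{\ell-1}$ that contains a slide of $\Gamma_\ell$.

They hold for $\ell=0$. Given them for $\ell$, wait, and steer close to the terminal point of that slide. Then play the rule $(x_\ell,y_\ell)$ for the duration of the next arc. If we have waited long enough and come close enough, Lemma D.1 leaves the process parked in the interior of the component of $B_\ell$ containing the next slide.

Repeat this until $\Gamma_\ell$ has been traversed once, and call the final time $k_{\ell+1}$. By (C3), we may arrange that $p_k<1/2$ at some time in this turn. The actions differ from the rule $(x_\ell,y_\ell)$ only while steering, when $z_k\in\operatorname{int}B_{\ell-1}$.

Apply Lemma D.2 with $A=\{p_k:k<k_{\ell+1}\}$ and $\tau(p_k)=c^2_k$. This gives a vertical circuit with data $y_{\ell+1}$, $P$, and $J_{\ell+1}$. Apply the exchanged lemma to that circuit, with $A=\{q_k:k<k_{\ell+1}\}$ and $\tau(q_k)=c^1_k$. This gives the next horizontal circuit.

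The sets $J_{\ell+1}$ and $I_{\ell+1}$ are arbitrarily thin neighborhoods of the rational sets $Q_\ell$ and $P$. So (i) and (ii) hold if $\eta$ is small in both applications. Property (iii) follows from part (b) of the lemma, used twice. By decreasing $\eta$, we also ensure that the values of the rule at $0$ and $1$ are unchanged, that $|I_{\ell+1}|,|J_{\ell+1}|\le1/(\ell+1)$, and that
$$y_{\ell+1}=y_\ell\ \text{ off }I_{\ell-1},\qquad x_{\ell+1}=x_\ell\ \text{ off }J_{\ell-1}.\tag{4}$$

Finally, $Q_\ell\subset[1/4,3/4]$, so the segments of $I_\ell\times Q_\ell$ have total length less than $4\omega=\delta$. Cut them into short pieces and take $J_{\ell+1}$ thin enough. Then $B_{\ell+1}$ is covered by sets of diameter at most $1/(\ell+1)$ whose diameters sum to at most $\delta$.

**Step 4: the limiting game.** The compact sets $I_\infty=\bigcap I_\ell$ and $J_\infty=\bigcap J_\ell$ are null. By the covers just constructed, $\mathcal H^1(I_\infty\times J_\infty)\le\delta$.

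By (4), the functions $y_\ell$ stabilize off $I_\infty$ to a function $y_\infty$, which agrees with $y_{\ell+1}$ off $I_\ell$. Its jumps are rational and can accumulate only on $I_\infty$. Let $Z^2$ be the union of $I_\infty$ and these jumps, and define $x_\infty$ and $Z^1$ in the same way. Both sets are compact null subsets of $(0,1)$. A product of a countable set and a null set has zero length, so $\mathcal H^1(Z^2\times Z^1)\le\delta$.

Apply Lemma D.3 to $x_\infty$ for player 1. For player 2, apply it to $1-y_\infty$ and exchange the two actions. The resulting game has indifference sets $Z^1$ and $Z^2$, and
$$d^1(0)<0<d^1(1),\qquad d^2(0)>0>d^2(1).$$
These signs exclude equilibria on the boundary of the square, so $\mathcal E_\rho=Z^2\times Z^1$. This proves part 1. Part 2 follows from Theorem 3.1 and Proposition 2.2.

By (ii) and irrationality, $p_k\notin Z^2$, $q_k\notin Z^1$, and $c_k=(x_\infty(q_k),y_\infty(p_k))$ for every $k$. So the constructed sequence is the NL-FP sequence of this game, and it meets no tie. In every turn, $p_k$ visits both $[0,1/2)$ and $I_0$. Since its increments vanish, its limit points fill a nondegenerate interval. This interval is not contained in the null set $Z^2$, which proves part 3. ∎

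## Appendix E. Proofs for Section 6

Exchanging the two rows preserves Assumption 6.1 and changes the sign of $d$. So we may assume that $d$ is concave.

### E.1 Limit trajectories

Interpolate the iterates at the times $\log(k+1)$, as in Appendix D.1. A *limit trajectory* $(p_t,\mathbf q_t)_{t\in\mathbb R}$ is a locally uniform limit of shifts of this curve by times tending to infinity. Every sequence of such shifts has a convergent subsequence, by the Arzelà–Ascoli theorem.

Along a limit trajectory, $\dot p+p\in[0,1]$ almost everywhere. It equals $1$ where $d(\mathbf q_t)>0$ and $0$ where $d(\mathbf q_t)<0$. Moreover, $\dot{\mathbf q}=\mathbf e_{j_i}-\mathbf q$ while $j_i$ is the unique best response to $p_t$. We say that the trajectory *ascends* where $\dot p=1-p$ and *descends* where $\dot p=-p$. We record two facts.

- **(F1)** If $p_t$ equals a crossing point $r_1,\dots,r_K$ at only finitely many times in a compact interval, then $d(\mathbf q_t)$ has finitely many zeros there. Indeed, $\mathbf q_t$ runs through finitely many segments directed toward points $\mathbf e_{j_i}$, and Assumption 6.1(c) applies.
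- **(F2)** If $d(\mathbf q_t)=0$, then $0<p_t<1$. Indeed, $p_t=0$ forces $p=0$ at all earlier times. The only solution of $\dot{\mathbf q}=\mathbf e_{j_1}-\mathbf q$ that is bounded backward in time is $\mathbf e_{j_1}$, where $d\ne0$. The case $p_t=1$ is the same.

**Lemma E.1 (No return).** *Let $0<a<b<1$. No limit trajectory descends from $b$ to $a$ on $[t_0,t_1]$ and then ascends to $b$ on $[t_1,t_2]$ with $d(\mathbf q_{t_0})=d(\mathbf q_{t_1})=0$.*

*Proof.* Parametrize $\mathbf q$ by $p\in[a,b]$, writing $\mathbf q^-$ on the descent and $\mathbf q^+$ on the ascent. At almost every $p$, the column player uses the same action $j$ on both, so
$$\mathbf q^--p\,(\mathbf q^-)'=\mathbf e_j=\mathbf q^++(1-p)(\mathbf q^+)'.$$
Hence $\mathbf w=(1-p)\mathbf q^++p\,\mathbf q^-$ satisfies $\mathbf w'=2(\mathbf q^--\mathbf q^+)=2(\mathbf w-\mathbf q^+)/p$. Integrating gives
$$\mathbf q_{t_1}=\mathbf w(a)=\frac{a^2}{b^2}\bigl(b\,\mathbf q_{t_0}+(1-b)\,\mathbf q_{t_2}\bigr)+\int_a^b\frac{2a^2}{p^3}\,\mathbf q^+(p)\,dp.$$
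The weights on the right are positive and sum to $1$. On the ascent $d\ge0$, and by (F1) it has finitely many zeros there. Jensen's inequality gives $d(\mathbf q_{t_1})>0$, a contradiction. ∎

**Lemma E.2 (No pause before an ascent).** *If a limit trajectory has $d(\mathbf q_0)=0$ and $d(\mathbf q_t)>0$ for small $t>0$, then $d(\mathbf q_t)\neq0$ for all $t<0$ close to $0$.*

*Proof.* By (F1), we may assume that $p_0=r_i$ is a crossing point. Write $r=r_i$, $j=j_i$, and $j'=j_{i+1}$.

Just after time $0$, we have $p_t>r$, so $\mathbf q_t$ moves toward $\mathbf e_{j'}$ while $d$ becomes positive. By continuity and concavity, there are $\theta>0$ and an open neighborhood $V$ of $\mathbf q_0$, not containing $\mathbf e_j$, such that
$$d\bigl(\mathbf q+\theta'(\mathbf e_{j'}-\mathbf q)\bigr)>d(\mathbf q)\qquad\text{for }\mathbf q\in V,\ 0<\theta'\le\theta.\tag{5}$$
Choose $\varepsilon<\theta$ such that, on $[-\varepsilon,0]$, $\mathbf q_t\in V$ and $r_{i-1}<p_t<r_{i+1}$. Consider the late windows of iterations that approximate this time interval. In them, only columns $j$ and $j'$ are played. We describe the possible sequences of action pairs in such a window.

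*The pair $(1,j')$ repeats until the window ends.* When it is played, $d\ge0$ and $p\ge r$. By (5), both inequalities are strict at the next iteration.

*If $(0,j)$ is played after an earlier $(1,j)$, it also repeats until the window ends.* Let the two iterations be $k<l$, and let $s$ count the plays of $j'$ between them. Put
$$\tilde{\mathbf q}=\frac{(k+1)\mathbf q_k+s\,\mathbf e_{j'}}{k+1+s}.$$
For late windows $s/(k+1+s)\le\theta$, so (5) gives $d(\tilde{\mathbf q})\ge d(\mathbf q_k)\ge0$. The points $\tilde{\mathbf q},\mathbf q_l,\mathbf q_{l+1}$ are distinct and lie in this order on a line through $\mathbf e_j$. Also $d(\mathbf q_l)\le0$. If $d(\mathbf q_{l+1})\ge0$, concavity would make $d$ vanish on a segment of this line, contrary to Assumption 6.1(c). So $d(\mathbf q_{l+1})<0$. Since $p_{l+1}<r$, the next pair is again $(0,j)$.

Each window therefore consists of three blocks, possibly empty:

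1. a block in which the row action is $0$;
2. a block using only $(1,j)$ and $(0,j')$;
3. a block repeating $(1,j')$ or $(0,j)$.

In the third block, $p$ moves away from $r$ at a speed bounded below. Since $p_0=r$, its duration tends to zero. Pass to a subsequence along which the end of the first block tends to a time $\sigma\in[-\varepsilon,0]$. If $\sigma=0$, the trajectory descends on $[-\varepsilon,0]$, and (F1) finishes the proof.

Suppose $\sigma<0$. In the second block, $p$ moves toward $r$ up to a vanishing overshoot, and the row action is $1$ exactly when the column is $j$. So on $(\sigma,0)$, the distance $|p_t-r|$ is nonincreasing and
$$\dot{\mathbf q}+\mathbf q=(\dot p+p)\,\mathbf e_j+(1-\dot p-p)\,\mathbf e_{j'}.$$
If $p_t=r$ for some $t\in(\sigma,0)$, then $p\equiv r$ on $[t,0]$. On that interval $d(\mathbf q)=0$ and $\dot{\mathbf q}=\mathbf m_i-\mathbf q$, which contradicts Assumption 6.1(c). Thus $p_t\ne r$ on $(\sigma,0)$, and (F1) again finishes the proof. ∎

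### E.2 Proof of Theorem 6.2

**Step 1: an ascent to the upper limit.** Suppose $\liminf p_k<\bar p:=\limsup p_k$. Choose $u$ strictly between them such that $[u,\bar p)$ contains no crossing point. For each large $\nu$ there are arbitrarily late iterations $k<l$ with $p_k\le u$, $p_l\ge\bar p-1/\nu$, and all intermediate values strictly between $u$ and $\bar p-1/\nu$.

The column action is constant at iterations $k,\dots,l-1$. The row action is $1$ at iterations $k$ and $l-1$, so $d\ge0$ at both. By concavity and Assumption 6.1(c), $d>0$ in between, and the row action is $1$ throughout.

Shifting to these iterations gives a limit trajectory that ascends from $p_0=u$ until it reaches $\bar p$, or forever if $\bar p=1$. It satisfies $p_t\le\bar p$ at all times.

**Step 2: the preceding descent.** Extend this ascent backward as far as possible. It begins at a finite time $t_1$, because $p\ge0$. We have $d(\mathbf q_{t_1})\ge0$, and maximality forces equality. By (F1), $d>0$ just after $t_1$. By Lemma E.2, $d$ has a constant nonzero sign just before $t_1$, and by maximality this sign is negative.

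Let $(t_0,t_1)$ be the maximal interval ending at $t_1$ on which $d<0$. By (F2), $a=p_{t_1}>0$. Since $p_t=ae^{t_1-t}\le1$ on this interval, $t_0$ is finite, and so $d(\mathbf q_{t_0})=0$. The level $b=p_{t_0}$ satisfies $a<b\le\bar p$, and $b<1$ by (F2). The ascent therefore returns to $b$ in finite time, contradicting Lemma E.1. Hence $p_k$ converges to some $p^*$.

**Step 3: convergence of the column frequencies.** Suppose $p^*$ is not a crossing point. Then one column $j$ is eventually played, and $\mathbf q_k\to\mathbf e_j$. Since $d(\mathbf e_j)\ne0$, the row action is eventually the strict best response to $\mathbf e_j$. The limit is a pure $\rho$-NE.

Suppose instead that $p^*=r_i$ for some $i\in[K]$. Every limit point of $\mathbf q_k$ lies on the edge $[\mathbf e_{j_i},\mathbf e_{j_{i+1}}]$. It is also a zero of $d$, because $p$ is constant and interior along every limit trajectory. There are finitely many such zeros, and the limit set is connected. So $\mathbf q_k$ converges to one of them, and the limiting profile is a $\rho$-NE. ∎
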